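\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Fat points on $\PP^n\times\PP^1$]
{Fat points of any multiplicity on $\PP^n\times\PP^1$ embedded in bi-degree $(a,b)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballico, Bernardi and Catalisano classified the defective secant varieties of
$\PP^n\times\PP^1$ by computing the Hilbert function of general double points.
For every $m$, we compute the Hilbert function of any number of general
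$m$-fold points of $\PP^n\times\PP^1$, for all $n$, in all bi-degrees $(a,b)$
outside a finite set that depends only on $m$. For $n\ge2$ and $a>m$ it is the
expected one, also for unequal multiplicities at most $m$. For $a\le m$ it is
given by a closed formula. We deduce the dimension of the span of general
osculating spaces to the corresponding Segre-Veronese varieties.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $K$ of characteristic $0$. Let
$P_1,\dots,P_s$ be general points of a smooth variety $X\subset\PP^N$. By
Terracini's Lemma, the dimension of the $s^{th}$ secant variety of $X$ is the
dimension of the span of the double points $2P_i$. The next question is to find
the dimension of the span of the fat points $m_iP_i$, that is, of the osculating
spaces of orders $m_i-1$. One expects these spaces either to be independent or
to span $\PP^N$, and the problem is to list the exceptions.

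Let $X_{(n,1,a,b)}$ be the image of $\PP^n\times\PP^1$ under the sections of
$\OO(a,b)$. For double points on this variety the problem was solved by
E.~Ballico, A.~Bernardi and M.~V.~Catalisano in \cite[Theorem 3.1]{BBC}: for
$n\ge2$ there is an infinite family of exceptions with $a=2$, and a single
exception with $a>2$. Our main result, Theorem \ref{main}, extends this picture
to every multiplicity $m$. For $2\le a\le m$ there are infinite families of
exceptions, and we compute the Hilbert function in all of them. For $a>m$ and
$n\ge2$ there are no exceptions once $a+b\ge c(m)$, where $c(m)$ depends neither
on $n$ nor on the number of points.

For double points much is known. The case of $\PP^n$ is the theorem of
J.~Alexander and A.~Hirschowitz \cite{AH95}. Parts of the classification for
$\PP^n\times\PP^1$ go back to M.~V.~Catalisano, A.~V.~Geramita and
A.~Gimigliano \cite{CGG}, to S.~Abrescia \cite{Ab}, and to H.~Abo and
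M.~C.~Brambilla \cite{AB}, who treated $b\ge3$. After \cite{BBC},
F.~Galuppi and A.~Oneto \cite{GO} proved that two-factor Segre-Veronese
varieties with both degrees at least $3$ are not defective, and \cite{ABGO} does
the same for any number of factors. In \cite{Ba} E.~Ballico gave conditions
under which the product of a non-defective variety with $\PP^1$ is not
defective.

For higher multiplicities the closest results are the following two.
E.~Carlini, M.~V.~Catalisano and A.~Oneto \cite{CCO} study
$\PP^1\times\PP^1$. They settle the case of triple points, and the case of
$m$-fold points with $\min\{a,b\}\le m$. The asymptotic theorem of Alexander and
Hirschowitz \cite{AH00} gives the expected answer, for bounded multiplicities on
a fixed variety, for high twists by a fixed ample line bundle. On
$\PP^n\times\PP^1$ it requires both $a$ and $b$ to be large, with a bound that
depends on $n$. Theorem \ref{main} is uniform in $n$ and reaches the optimal
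value $a=m+1$. In particular it covers the range $m<a\le 2m-2$, where two
$m$-fold points of a fibre $\PP^n$ already impose dependent conditions. For
$m=2$ it adds nothing to \cite{BBC}, and its proof does not use that paper.

In Section \ref{osc} we restate the result in terms of osculating spaces. We
also show that $c(m)$ must grow at least like $m^3/4$, and we say which cases
remain open.

\section{Preliminaries and Notation}\label{prelim}

\begin{nota}\label{basic}
Throughout, $n\ge1$, $b\ge0$ and
$$\beta=b+1,\qquad w(n,a)=\binom{n+a}{a},\qquad x_+=\max\{x,0\},$$
with $w(n,a)=0$ for $a<0$. Let $S_a=K[x_0,\dots,x_n]_a$. The forms of bi-degree
$(a,b)$ on $\PP^n\times\PP^1$ are the elements of
$V_{a,b}=S_a\otimes K[t]_{\le b}$, a space of dimension $\beta w(n,a)$. The fat
point $\mu P$ is defined by $\mm^\mu$, where $\mm$ is the ideal of $P$. It has
length $w(n+1,\mu-1)$.

Let $Z$ be a zero-dimensional scheme with connected components $Z_i$. We write
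$\lambda(Z_i)$ for the number of conditions that $Z_i$ alone imposes on
$V_{a,b}$, and we put
$$\chi(Z)=\dim V_{a,b}-\sum_i\lambda(Z_i).$$
Counting monomials in affine coordinates centred at $P$ gives
\begin{equation}\label{lam1}
\lambda(\mu P)=\sum_{i=0}^a w(n-1,i)\min\{\beta,(\mu-i)_+\},
\end{equation}
and
\begin{equation}\label{lam2}
\lambda(\mu P)=\sum_{j=0}^b w(n,\mu-1-j)\qquad\text{if }\mu\le a+1.
\end{equation}
For $a,b\ge\mu-1$ this is the length of $\mu P$.
\end{nota}

\begin{defn}
The scheme $Z$ is \emph{special} in bi-degree $(a,b)$ if
$\dim(I_Z)_{(a,b)}>\chi(Z)_+$. It is \emph{independent} if it imposes $\deg Z$
conditions on $V_{a,b}$. The triple $(n,a,b)$ is \emph{$m$-nonspecial} if no
general union of fat points of multiplicities at most $m$ in
$\PP^n\times\PP^1$ is special in bi-degree $(a,b)$.
\end{defn}

Let $\ell$ be one of the coordinates $x_1,\dots,x_n$, and let
$H\simeq\PP^{n-1}\times\PP^1$ be the divisor $\ell=0$. The trace $\Tr_HZ$ is
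$Z\cap H$, and the residual $\Res_HZ$ is defined by $I_Z:\ell$. The following
lemma is due to Alexander and Hirschowitz \cite[Sections 2 and 9]{AH00}. We
include a proof because our points will be confined to linear subspaces.

\begin{lem}[{\bf Horace's differential lemma}]\label{horace}
Let $Z_0$ be a zero-dimensional scheme, let $Q_1,\dots,Q_r\in H$ be distinct
points outside $Z_0$ in the affine chart $x_0=1$, $t\neq\infty$, and let
$1\le j_i\le\mu_i$. Let $W_i$ be defined at $Q_i$ by
$\mm^{\mu_i}+\ell^{\mu_i-j_i}\mm^{j_i-1}$, and put
$$T=\Tr_HZ_0+\sum j_iQ_i|_H,\qquad W=\Res_HZ_0+\sum W_i.$$
Let $Z=Z_0+\sum\mu_iP_i$, where $P_i$ is obtained from $Q_i$ by giving the
coordinate $\ell$ a general value.

{\rm(i)} If $(I_{T,H})_{(a,b)}=0$ and $(I_W)_{(a-1,b)}=0$, then
$(I_Z)_{(a,b)}=0$.

{\rm(ii)} If $T\subset H$ and $W$ are independent in these bi-degrees, then $Z$
is independent in bi-degree $(a,b)$.
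\end{lem}

\begin{proof}
(i) Choose positive integers $v_i$ such that $R=v_i(\mu_i-j_i+1)$ does not
depend on $i$. If the conclusion fails, there is $F\in V_{a,b}[[u]]$, nonzero
modulo $u$, which vanishes on $Z_0$ and has multiplicity at least $\mu_i$ at the
point obtained from $Q_i$ by setting $\ell=u^{v_i}$. In affine coordinates
$(z,\ell)$ centred at $Q_i$, the coefficient of $z^\alpha$ in $F$ is
$(\ell-u^{v_i})^{\mu_i-|\alpha|}g_\alpha(\ell,u)$ for $|\alpha|<\mu_i$.

Hence $F|_H$ vanishes on $T$ modulo $u^R$, so $u^R$ divides $F|_H$. It follows
that $F\equiv\ell G$ modulo $u$, with $G\ne0$, and that $g_\alpha(0,0)=0$ for
$|\alpha|\ge j_i$. So the coefficient of $z^\alpha$ in $G$ is divisible by
$\ell^{\mu_i-|\alpha|-1}$, and by $\ell^{\mu_i-|\alpha|}$ if $|\alpha|\ge j_i$.
Thus $G$ vanishes on $W$, a contradiction.

(ii) We have $\deg Z=\deg T+\deg W$. Add to $Z_0$ general simple points, on $H$
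and off $H$, until both spaces in (i) become zero, and apply (i).
\end{proof}

We say that $\mu_iP_i$ is \emph{used with slice $j_i$}. As in \cite{CGG,BBC},
simple points on a subvariety are handled by the next observation, which is
proved by adding one point at a time.

\begin{lem}\label{simple}
Let $L\subset V_{a,b}$ be a subspace, and let $\Lambda$ be an irreducible
subvariety on which no nonzero element of $L$ vanishes. Then $r$ general points
of $\Lambda$ impose $\min\{r,\dim L\}$ conditions on $L$.
\end{lem}

Our last tool is the stationarity argument of B.~\AA dlandsvik \cite{Ad},
G.~Nenashev \cite{Ne}, and A.~Taveira Blomenhofer and A.~Casarotti \cite{TC}. We
need it for several orbits and for reducible modules.

\begin{lem}\label{stat}
Let a connected algebraic group $G$ act linearly on a finite-dimensional space
$V$. Let $T_1,\dots,T_s\subset V^*$ be subspaces of dimension at most $D$, lying
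in at most $k$ orbits. Let $L\subset V$ be the annihilator of $\sum g_iT_i$ for
general $g_i\in G$. Put $E=kD(kD+1)$, and for a submodule $U$ put
$\chi(U)=\dim U-\sum\dim(T_i|_U)$.

{\rm(i)} If $\chi(U)\le-E$ for every submodule $U\ne0$, then $L=0$.

{\rm(ii)} If $\chi(V)>E$ and $\chi(U)\le0$ for every submodule $U\ne V$, then
$\dim L=\chi(V)$.
\end{lem}

\begin{proof}
Fix representatives $T^{(\nu)}$ of the orbits. For a list $T_1,\dots,T_s$ of
such representatives, put $\Sigma=\sum g_iT_i$ and
$\Sigma_i=\sum_{j\neq i}g_jT_j$. For general $g\in G$ put
$\delta=\sum_\nu\dim(gT^{(\nu)}\cap\Sigma)$. Then $0\le\delta\le kD$, and no
summand of $\delta$ decreases when the list grows. Call the list stationary if
no single deletion changes $\delta$.

For a stationary list, $gT^{(\nu)}\cap\Sigma=gT^{(\nu)}\cap\Sigma_i$ for all
$i$. So this space depends on none of the $g_i$, and by equivariance it equals
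$gB_\nu$ for a fixed $B_\nu$. The submodule $B$ generated by the $B_\nu$ lies in
$\Sigma$ and in every $\Sigma_i$, and $g_iT_i\cap\Sigma_i\subset B$. Therefore
the $g_iT_i$ are independent modulo $B$. This says that $\dim L=\chi(U)$ for the
submodule $U=B^\perp$.

(i) At most $kD$ deletions lead to a stationary list. They enlarge $L$ and raise
each $\chi(U)$ by at most $kD^2\le E$. Hence $L=0$.

(ii) Add one member of each orbit, and repeat. After at most $kD+1$ rounds, some
round leaves $\delta$ unchanged, and the list is then stationary. For this list
$\dim L\ge\chi(V)>0$, so $U=V$. Its members are therefore independent, and so
are those of the original list.
\end{proof}

\section{Technical lemmata}

Lemma \ref{width} gives an approximate answer, valid in every bi-degree. Lemma
\ref{one} gives the exact answer when $a$ is large, or when $b$ is large in
terms of $n$ and $a$. Lemma \ref{many} removes the dependence on $n$. In the
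first proof we differentiate a form with respect to its moving singular points,
a classical device (see for instance \cite{Xu}).

\begin{lem}\label{width}
Let $Z=\sum m_iP_i$ be a general union of fat points with $m_i\le a+1$, and let
$\pi$ be the projection to $\PP^1$. Write
$\pi_*\mathcal I_Z(a,0)\simeq\bigoplus_j\OO(-d_j)$. Then
$\max d_j-\min d_j\le a$. In particular, $Z$ is independent in bi-degree $(a,b)$
if $\deg Z\le(\beta-a)w(n,a)$.
\end{lem}

\begin{proof}
Let $M_d\subset S_a\otimes K(t)$ be the $K(t)$-span of $(I_Z)_{(a,d)}$. Its
dimension is the number of $j$ with $d_j\le d$. We claim that
$\xi M_d\subset M_{d+1}$ for every operator $\xi=x_p\,\partial/\partial x_q$.

Let $F\in(I_Z)_{(a,d)}$. Move $P_i$ to first order along $\xi$ and keep the
other points fixed. Since $Z$ is general, $F$ deforms with it. This gives
$F_i\in V_{a,d}$ which vanishes on $m_jP_j$ for $j\ne i$, and such that
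$F_i-\xi F$ vanishes on $m_iP_i$. Thus $F_i$ has multiplicity at least $m_i-1$
at $P_i$, and
$$(t-t(P_i))F_i\in(I_Z)_{(a,d+1)},\qquad \xi F-\sum_iF_i\in(I_Z)_{(a,d)}.$$
The claim follows.

The operators $x^\alpha\partial^\gamma$ with $|\alpha|=|\gamma|=a$ span
$\mathrm{End}(S_a)$, and each is a linear combination of products of at most $a$
operators $\xi$. So $M_d\ne0$ implies $M_{d+a}=S_a\otimes K(t)$, which is the
first assertion.

As $m_i\le a+1$, the map $S_a\otimes\OO_{\PP^1}\to\pi_*\OO_Z$ is onto, and
$\sum d_j=\deg Z$. If $\deg Z\le(\beta-a)w(n,a)$, then $\min d_j\le\beta-a$. So
all $d_j\le b+1$, and $H^1(\bigoplus\OO(b-d_j))=0$.
\end{proof}

As in \cite{AH00}, we next use repeated residuation to lower multiplicities. We
continue until many simple points appear.

\begin{lem}\label{one}
Fix $m\ge2$ and put $D=w(n+1,m-1)$. Consider a sequence of triples $(n,a,b)$
with $a>m$, of one of the following kinds:

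{\rm(a)} $a\ge4m-3$ and $\beta\,w(n-1,a-m+1)/D^3\to\infty$;

{\rm(b)} $n$ and $a$ are constant and $b\to\infty$.

\noindent Then all but finitely many of its terms are $m$-nonspecial.
\end{lem}

\begin{proof}
Suppose not. We pass to subsequences freely, so every term carries a special
general union $Z$ of fat points of multiplicities at most $m$. After adding
simple points or deleting components, we have
$$-D<\chi(Z)\le0,\qquad (I_Z)_{(a,b)}\ne0.$$
Put $E=3mD(3mD+1)$. The constants in $O(\cdot)$ are uniform along the sequence.

The most frequent multiplicity $\mu_0$ occurs at least
$\beta w(n,a)/(mD)>E+D$ times. The module $V_{a,b}$ is irreducible under
$GL_{n+1}\times SL_2$. If $\mu_0=1$, we apply Lemma \ref{stat}(ii) to the
multiple points and Lemma \ref{simple} to the simple ones, and get a
contradiction. So $\mu_0\ge2$.

Fix $H=\{\ell=0\}$. For $e=a,a-1,\dots,a-\mu_0+1$ we construct a scheme $Z_e$,
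starting from $Z_a=Z$, such that in bi-degree $(e,b)$
$$\chi(Z_e)=\chi(Z),\qquad (I_{Z_e})_{(e,b)}\ne0.$$
In Case (b) the value of $b$ may drop along the way, but it will still tend to
infinity. The components of $Z_e$ will be of three sorts:
\begin{itemize}
\item \emph{free} points, that is, general fat points of multiplicity at most
$\min\{m,e\}$;
\item fat points, with the same bound, at general points of $H$;
\item at most $m(E+D)$ \emph{residues}, defined at general points of $H$ by
$\mm^\mu+(\ell^{\mu-1})$, where $2\le\mu\le\min\{m,e+1\}$.
\end{itemize}
The residues have total length $O(D^3)$.

Let $G$ be the product of $SL_2$ with the stabilizer of $K\ell$ in $GL_{n+1}$.
The components lie in at most $3m$ orbits of $G$. The nonzero $G$-submodules of
$V_{e,b}$ are the $U_x=\ell^{e-x}V_{x,b}$ with $0\le x\le e$. With $\chi(U_x)$
as in Lemma \ref{stat}, put
$$\chi_x=\chi(U_x),\quad \chi_{-1}=0,\quad \rho_x=\chi_x-\chi_{x-1},\quad
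\theta_x=\beta w(n-1,x).$$
Then $\theta_x-\rho_x$ is a sum of contributions of the components. By
\eqref{lam1}, a free point $\mu P$ contributes
\begin{equation}\label{free}
w(n-1,x)\min\{\beta,(\mu-x)_+\}.
\end{equation}
A component supported on $H$ contributes the number of conditions imposed, in
bi-degree $(x,b)$ on $H$, by the trace of its $(e-x)^{th}$ residual. We shall
also prove that, for $e<a$,
\begin{equation}\label{margin}
\chi_x\le-E-D\qquad\text{for }0\le x<e.
\end{equation}
This gives $\rho_e>E$. For $e=a$ we have $\rho_a=\theta_a>E$.

\medskip
\emph{Construction of $Z_{e-1}$.} Move free points onto $H$, one at a time,
until $E<\rho_e\le E+D$. When $e=a$, begin with the points of multiplicity
$\mu_0$, so that at least $\theta_a/(mD)$ of them are moved.

As long as $\rho_e>0$, more than $E+D$ free points remain. To see this, put
$M=\min\{m,e\}$. By \eqref{lam2}, the trace of a fat point on $H$ accounts for
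at least the fraction $n/(n+M-1)$ of its conditions. If at most $E+D$ free
points remained, we would have
$$\theta_e-\rho_e\ge\frac{n\beta w(n,e)}{n+M-1}-O(D^3)
\ge\theta_e+\frac{\theta_{e-1}}m-O(D^3)>\theta_e,$$
which is absurd.

The trace is now a general union of fat points of $H$. By Lemma \ref{stat}(ii),
the forms on $H$ through it make up a space of dimension $\rho_e$. Use $\rho_e$
further free points with slice $1$. Then the trace $T$ of Lemma \ref{horace}
lies on no nonzero form, so the residual $W$ lies on a nonzero form of bi-degree
$(e-1,b)$. Moreover $\chi(W)=\chi(Z)$.

In Case (b), $W$ may have free points of multiplicity $e$. The fibre of $\pi$
through such a point is a fixed component, and we remove it. This lowers both
$b$ and the multiplicity by one. By \eqref{free} it changes no $\chi_x$,
provided that $b$ stays large, which we check below. The resulting scheme is
$Z_{e-1}$.

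To prove \eqref{margin} for $Z_{e-1}$, let $Z'$ be the scheme in degree $e$
obtained after moving the points onto $H$, with the residues deleted. Write
$\chi'_x,\rho'_x$ for its invariants. Then $\chi'_e=O(D^3)$ and
$0\le\rho'_e=O(D^3)$. For $x<e$, the number $\chi'_x$ differs by $O(D^3)$ from
the number $\chi_x$ of $Z_{e-1}$.

\medskip
\emph{Case} (a). Here $e\ge3m-1$. Free points do not contribute to $\rho'_x$ for
$x\ge m$. Apply \eqref{lam2} on $H$. For $n\ge2$, the contribution of a fat
point on $H$, divided by $\theta_x$, is multiplied by at most
$$\frac{m-1}{n+m-2}\cdot\frac{n+x-1}{x}$$
when $x$ is replaced by $x-1$. This factor is at most $1$ for $x\ge m$, and at
most $1-1/(2m)$ for $x=e$. For $n=1$ we have $b\ge m$, and the corresponding
factor is at most $1-1/m$. Hence $\rho'_{e-1}\ge\theta_{e-1}/(2m)$, and
$\rho'_x\ge0$ for $x\ge m$. So $Z_{e-1}$ satisfies
$$\chi_x\le-\frac{\theta_{e-1}}{2m}+O(D^3)\qquad\text{for }m-1\le x\le e-2.$$

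For $x\le m-1$ only free points contribute to $\rho_x$, so $\rho_x/\theta_x$ is
nondecreasing in $x$ by \eqref{free}. Therefore
$\chi_x/w(n,x)\le\chi_{m-1}/w(n,m-1)$, and $\chi_x\le\chi_{m-1}/D$. Since
$\theta_{e-1}/D^3\to\infty$ and $E=O(D^2)$, we get \eqref{margin}.

\medskip
\emph{Case} (b). Put $g(x)=\rho'_x/w(n-1,x)$. Then $\beta-g(x)$ is the sum of a
term $(\mu-x)_+$ for each free point and a term
$$p_\kappa(x)=\frac{w(n,x-\kappa-1)}{w(n-1,x)}$$
for each point of multiplicity $e-\kappa$ on $H$, where $\kappa\ge0$.

These functions of $x$ are convex. Indeed $p_\kappa(x)=0$ for $x\le\kappa$, and
for $y=x-\kappa\ge0$ one finds
$$p_\kappa(x+1)-p_\kappa(x)=\frac{w(n,y)}{n\,w(n,x)}
\Bigl(1+\frac{n\kappa}{n+y}\Bigr).$$
The next increment divided by this one equals
$$\Bigl(1+\frac{n\kappa}{(y+1)(n+y+1+\kappa)}\Bigr)\Big/
\Bigl(1+\frac{n\kappa}{(y+n)(n+y+1+n\kappa)}\Bigr)\ \ge 1.$$

Let $b_0$ be the initial value of $b$. Along a subsequence, the numbers of
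points of each type, divided by $b_0$, converge, and so does $\beta/b_0$. Then
$g/b_0$ tends to a concave function $\bar g$ with
$$\bar g(e)=0,\qquad \sum_{x=0}^e w(n-1,x)\bar g(x)=0.$$
Because of the points moved first, $p_{a-\mu_0}$ occurs in $-\bar g$ with a
positive coefficient. As $1\le a-\mu_0<e$, the function $\bar g$ is not affine.
This is where $a>m$ is used.

Thus $\bar g(x)/(e-x)$ is nondecreasing and nonconstant on $0\le x<e$, and its
mean for the weights $(e-x)w(n-1,x)$ is zero. Hence
$$\lim\chi'_x/b_0=\sum_{i\le x}w(n-1,i)\bar g(i)<0\qquad\text{for }0\le x\le e-2,$$
and $\bar g(e-1)>0$. The new value of $\beta$ is at least $g(e-1)$, so it tends
to infinity, and \eqref{margin} follows.

\medskip
\emph{Conclusion.} For $e=a-\mu_0+1$, the scheme $Z_e$ contains more than $E+D$
simple points on $H$. Delete them, and let $L$ be the space of forms through the
rest. Now $\chi_e>E$, while \eqref{margin} is unaffected. By Lemma
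\ref{stat}(ii), $\dim L=\chi_e$, which is at most the number of deleted points.
By Lemma \ref{stat}(i) applied to $U_{e-1}$, no nonzero element of $L$ vanishes
on $H$. Lemma \ref{simple} gives $(I_{Z_e})_{(e,b)}=0$, a contradiction.
\end{proof}

For small $a$ and large $n$ there are too few points for this procedure. We
shall take a new hyperplane at each residuation, so we need a larger class of
schemes.

\begin{nota}\label{conf}
Fix $A\ge2$. Let $2\le e\le A$ and $c=A-e$, and name the coordinates of $\PP^n$
as $x_0,\dots,x_{n-c},y_1,\dots,y_c$. For $I\subset\{1,\dots,c\}$, let
$\Lambda_I\subset\PP^n\times\PP^1$ be defined by the $y_i$ with $i\in I$. Let
$\Lambda$ be the smallest of these subvarieties.

A \emph{configuration of level $e$} is a zero-dimensional scheme, considered in
bi-degree $(e,b)$, of the following form. Each component has its own set $I$, is
supported at a general point of $\Lambda_I$, and has ideal
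$$\mm^\mu\qquad\text{or}\qquad\mm^\mu+y_i^{\mu-j}\mm^{j-1}
\quad(i\in I,\ 1\le j<\mu),$$
where the \emph{order} $\mu$ is at most $e+1$. We also allow one \emph{extra}
component, an arbitrary subscheme of the $e$-fold point at
$([1:0:\dots:0],0)$. A \emph{guard} for $y_i$ is a fat point of multiplicity $e$
with $i\notin I$. The \emph{mass} of a union of components is its length divided
by $w(n,e)$.

Let $e\ge3$ and $H=\{x_{n-c}=0\}$. Move some components to general points of
$\Lambda_I\cap H$, among them all those of order $e+1$. Use some fat points of
multiplicity less than $e$ with slices, and leave the other components off $H$.
The extra component is already supported on $H$. Then the trace is a
configuration of level $e$ in $\PP^{n-1}\times\PP^1$. The residual is a
configuration of level $e-1$ in $\PP^n\times\PP^1$, with $y_{c+1}=x_{n-c}$.

The following facts come from counting lengths. The constants depend only on
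$A$.
\begin{enumerate}
\item[(M1)] A component of order $\mu$ has length $(1+O(1/n))\,w(n+1,\mu-1)$.
Its mass is $1+O(1/n)$ if $\mu=e+1$, and $O(1/n)$ otherwise. The extra component
has mass $O(1/n)$.
\item[(M2)] Passing to the residual multiplies the mass of a component of order
$\mu$ by $(\mu-1)/e+O(1/n)$ if it is on $H$, and by $(n+e)/e$ if it is off $H$.
\item[(M3)] The mass of a union of components is a weighted mean of the masses
of its trace and of its residual.
\end{enumerate}
\end{nota}

\begin{lem}\label{easy}
Let $Z$ be a configuration of level $e$.

{\rm(i)} If $\eps>0$, $\mass Z\le\beta-e-\eps\beta$, and $n$ is large in terms
of $A$ and $\eps$, then $Z$ is independent.

{\rm(ii)} If $Z$ contains disjoint sets of $\beta$ guards, one set for each
$y_i$ with $i\in J$, then no nonzero form of bi-degree $(e,b)$ vanishes on
$Z\cup\Lambda_J$.
\end{lem}

\begin{proof}
(i) Enlarge each component to the fat point of its order, and the extra one to
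an $e$-fold point. Specialize the supports to general points of
$\Lambda\simeq\PP^{n-c}\times\PP^1$. Since $\Lambda$ is homogeneous, the support
of the extra component counts as general.

Write a form as $\sum y^\gamma F_\gamma$. The conditions now split: a point of
multiplicity $\mu$ imposes multiplicity $(\mu-|\gamma|)_+$ on $F_\gamma$, which
has bi-degree $(e-|\gamma|,b)$ on $\Lambda$. By (M1) and (M2), the length of
these conditions divided by $w(n-c,e-|\gamma|)$ is at most
$\mass Z+O(\beta/n)\le\beta-e$. So Lemma \ref{width} applies to each $\gamma$.

(ii) Specialize the guards for $y_i$ to distinct points of
$\{v_i\}\times\PP^1$, where $v_i$ is the coordinate point at which $y_i\ne0$.
The coefficient of any monomial divisible by $y_i$ is then a polynomial in $t$
with $b+1$ roots, hence zero. A form that involves no $y_i$ with $i\in J$ and
vanishes on $\Lambda_J$ is zero.
\end{proof}

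Put $h_k=1+\frac12+\dots+\frac1k$ and $\tau_e=e(e-1)h_{e-1}$. Then $\tau_2=2$,
and for $e\ge3$
\begin{equation}\label{tau}
\tau_e-e=e(e-1)h_{e-2},\qquad \Bigl(1-\frac2e\Bigr)(\tau_e-e)=\tau_{e-1}.
\end{equation}

\begin{lem}\label{many}
Given $2\le e\le A$ and $0<\eps<1$, there is $n_0$, independent of $b$, with the
following property. Let $n\ge n_0$, and let $Z$ be a configuration of level $e$
with $\mass Z\le\beta$. Suppose that, for some $J$, it contains the following
disjoint sets of components:

{\rm(1)} a set $\Phi$ of fat points of multiplicities less than $e$, with
$\mass\Phi\ge\tau_e+\eps\beta$;

{\rm(2)} a set $\Delta$ of fat points of one multiplicity $\mu<e$, general in
$\Lambda_J$, with $\mass\Delta\ge\eps\beta$;

{\rm(3)} a set of $\beta$ guards for each $y_i$ with $i\in J$.

\noindent Then $Z$ is independent.
\end{lem}

\begin{proof}
By adding simple points we may assume $\mass Z=\beta$. We use induction on $e$.

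For $e=2$ the points of $\Phi$ and $\Delta$ are simple. The rest of $Z$ is
independent by Lemma \ref{easy}(i). Add the points of $\Phi$ one at a time. The
space of forms keeps dimension at least $\eps\beta w(n,2)>c\beta(n+1)$, so it
does not vanish identically on $\Lambda$, and each point imposes a new
condition. Then add $\Delta$, using Lemmas \ref{easy}(ii) and \ref{simple}.

Let $e\ge3$. Choose $n_1$ large in terms of $A$ and $\eps$, and at least equal
to the bound for level $e-1$ and $\eps'=\eps/(4e)$. Put
$$n_0=n_1w(n_1,e),\qquad C=\lceil(e+\eps\beta/2)\,w(n_1,e)\rceil.$$
We write $o(\beta)$ for any quantity which is $O(\beta/n_1)$, with a constant
depending only on $A$ and $\eps$.

We construct configurations $Z_\nu$ of level $e$ in $\PP^\nu\times\PP^1$, for
$\nu=n,n-1,\dots,n_1$, starting from $Z_n=Z$. Each $Z_\nu$ with $\nu>n_1$ will
be split as in Notation \ref{conf}, in such a way that:
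\begin{itemize}
\item the residual has mass exactly $\beta$ and satisfies (1)--(3) for $e-1$ and
$\eps'$;
\item for $\nu<n$ the trace is $Z_{\nu-1}$;
\item for $\nu=n$ the trace is the union of $Z_{n-1}$ and $C$ general simple
points of $\Lambda_J\cap H$.
\end{itemize}
It follows that
\begin{equation}\label{slack}
\deg Z_\nu=\beta w(\nu,e)-C\qquad\text{for }\nu<n.
\end{equation}

This construction proves the lemma. Indeed, $Z_{n_1}$ is independent by
\eqref{slack} and Lemma \ref{easy}(i), and all the residuals are independent by
induction. By Lemma \ref{horace}(ii), $Z_{n_1+1},\dots,Z_{n-1}$ are independent.
The guards will stay in the traces, so by Lemmas \ref{easy}(ii) and \ref{simple}
the $C$ simple points can be added to $Z_{n-1}$. One more application of Lemma
\ref{horace}(ii) shows that $Z$ is independent.

\medskip
\emph{The four parts of $Z_\nu$.} Put
$$q_\nu=\Bigl\lfloor\frac{\eps\beta\,w(\nu,e)}{w(\nu+1,\mu-1)}\Bigr\rfloor
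=\Bigl\lfloor\eps\beta\,\frac{(\mu-1)!}{e!}\,(\nu+1)
\prod_{i=\mu+1}^e(\nu+i)\Bigr\rfloor,$$
and shrink $\Delta$ to $q_n$ points. Let $\Omega$ consist of the components of
order $e+1$, the guards in (3), and the extra component. Let $\Psi$ be the
complement of $\Omega\cup\Delta\cup\Phi$. The traces of these four parts will be
the parts of the next configuration, and we keep their names. We treat the first
three as follows.

All of $\Omega$ goes on $H$. Let $k$ be the number of components of order $e+1$.
By (M1), the masses of $\Omega$ and of its residual are $k+o(\beta)$ for every
$\nu$. Guards remain guards in the trace and in the residual.

For $\Psi$, start with every component on $H$. By (M2) the residual then has
mass at most $\mass\Psi$. Taking one component off $H$ raises this mass by at
most $1$, because its trace has length at most $w(\nu,e-1)$. So we can give the
residual a mass between $\mass\Psi$ and $\mass\Psi+1$. By (M3), the mass of
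$\Psi$ does not increase from $Z_\nu$ to $Z_{\nu-1}$.

Of the $q_\nu$ points of $\Delta$, put $q_{\nu-1}$ on $H$. Then $\Delta$ and its
residual both have mass $\eps\beta+o(\beta)$. In the residual, the points on $H$
and those off $H$ have masses
$$\frac{\mu-1}e\,\eps\beta+o(\beta)\qquad\text{and}\qquad
\frac{e-\mu+1}e\,\eps\beta+o(\beta).$$
When $\nu=n$, use $C$ of the points off $H$ with slice $1$. These give the $C$
simple points, and they affect the masses only by $O(C/n)=o(\beta)$.

If $\mu\le e-2$, the remaining points of $\Delta$ off $H$ satisfy (2) for the
residual, with the same $J$. If $\mu=e-1$, the residuals of the points on $H$
satisfy (2) with $J\cup\{c+1\}$. In that case the remaining points off $H$ are
guards for $y_{c+1}$, and by (M1) there are more than $\beta$ of them. So the
residual satisfies (2) and (3).

\medskip
\emph{The part $\Phi$.} Let $\phi$ be its mass in $Z_\nu$. Compared with $Z_n$,
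the other three parts have gained a mass of at most $o(\beta)$. By
\eqref{slack}, the total mass has dropped by at most $e+\eps\beta/2+o(\beta)$.
Hence
\begin{equation}\label{phi}
\phi\ge\tau_e-e+\eps\beta/3.
\end{equation}
Let $R$ be the mass that the residual of $\Phi$ must have for the whole residual
to have mass $\beta$. By the choices above,
$$\phi-1-o(\beta)\le R\le\beta.$$
Put $\eta=(e-1)h_{e-2}\ge2$. By \eqref{tau} and \eqref{phi} we have
$2\phi/e\ge2\eta+2\eps\beta/(3e)$, so
\begin{equation}\label{R}
R\ge\Bigl(1-\frac2e\Bigr)\phi+\eta+\frac{\eps\beta}{2e}.
\end{equation}

Each point of $\Phi$ has mass $O(1/\nu^2)$, so we can set aside the
$r=\lceil(\nu+e)h_{e-2}\rceil$ points of $\Phi$ of largest multiplicity. Leave
them off $H$. In the residual their mass is at most
$r(e-1)/(\nu+1)=\eta+o(\beta)$.

If all the other points of $\Phi$ are on $H$, the residual of $\Phi$ has mass
less than $R$, by (M2) and \eqref{R}. If they are all off $H$, it has mass
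$\phi(\nu+e)/e>\beta$. Take them off $H$ in order of increasing multiplicity,
and stop as soon as the mass is at least $R$. Let $\mu'$ be the multiplicity of
the last point taken off. The length of the residual exceeds the required one by
an integer $\delta$ with $0\le\delta<w(\nu,\mu'-1)$.

Since $w(\nu,j)/w(\nu,j-1)=(\nu+j)/j$, the greedy algorithm writes $\delta$ as a
sum of at most $r$ numbers $w(\nu,j-1)$ with $1\le j<\mu'$. For each summand,
use one of the points set aside with slice $j$. This shortens the residual by
$w(\nu,j-1)$. The whole residual now has mass exactly $\beta$, and the trace of
$\Phi$ still consists of fat points of multiplicities less than $e$.

It remains to check (1) for the residual. Let $\Phi'$ consist of its fat points
of multiplicity at most $e-2$ that come from points of $\Phi$ not set aside. If
$\mu'\le e-2$, then $\mass\Phi'\ge R-\eta-o(\beta)$. If $\mu'=e-1$, the points
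of $\Phi$ on $H$ all have multiplicity $e-1$. Their mass in $Z_\nu$ is
$\phi-o(\beta)$, because the other points of $\Phi$ have total length at most
$(\beta+1)w(\nu,e-1)$. Using \eqref{R} in the first case and (M2) in the second,
and then \eqref{tau} and \eqref{phi}, we get
$$\mass\Phi'\ge\Bigl(1-\frac2e\Bigr)\phi-o(\beta)
\ge\tau_{e-1}+\frac{\eps\beta}9-o(\beta)\ge\tau_{e-1}+\eps'\beta.$$
This completes the construction.
\end{proof}

\section{General fat points of $\PP^n\times\PP^1$}\label{results}

We can now prove the main theorem. Part (ii) is due to Abrescia \cite{Ab} for
$a=m=2$, and to Carlini, Catalisano and Oneto \cite{CCO} for $n=1$.

\begin{thm}\label{main}
Let $m\ge2$.

{\rm(i)} Consider the triples $(n,a,b)$ with $a>m$, where for $n=1$ we also
require $b>m$. Among those with
$$a\ge4m-3\qquad\text{or}\qquad b\ge a^2\log(2a),$$
all but finitely many are $m$-nonspecial. In particular there is $c(m)$,
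independent of $n$, such that whenever $a+b\ge c(m)$, every general union
$Z=\sum m_iP_i$ with all $m_i\le m$ satisfies
$$\dim(I_Z)_{(a,b)}=\Bigl((b+1)\binom{n+a}a-\sum_i\lambda(m_iP_i)\Bigr)_+.$$

{\rm(ii)} Let $1\le a\le m$, and let $Z$ be a general union of $s=q(n+1)+r$
points of multiplicity $m$, where $0\le r\le n$. Put $B=b-s(m-a)-aq$. Then, for
all $n$ and $b$,
$$\dim(I_Z)_{(a,b)}=\sum_{\alpha_0+\dots+\alpha_n=a}
(B+1-\alpha_1-\dots-\alpha_r)_+,$$
where the $\alpha_i$ are nonnegative integers. For $b\ge m-1$, the scheme $Z$ is
special if and only if $r\ne0$ and $0\le B\le a-2$.
\end{thm}

\begin{proof}
(i) Suppose that infinitely many of the triples in question are not
$m$-nonspecial. We may choose a sequence of distinct such triples in which each
of $n,a,b$ is constant or tends to infinity. There are five cases.

Case (a): $n$ and $a$ are constant. Then $b\to\infty$, contradicting Lemma
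\ref{one}(b).

Case (b): $n\ge2$ is constant and $a\to\infty$. Then $D$ is constant and
$w(n-1,a-m+1)\to\infty$, contradicting Lemma \ref{one}(a).

Case (c): $n=1$ and $a\to\infty$. If $b\to\infty$, Lemma \ref{one}(a) applies.
If $b$ is constant, then $b>m$, and Lemma \ref{one}(b) applies after exchanging
the two factors.

Case (d): $n\to\infty$ and $a\ge4m-3$. Then $w(n-1,a-m+1)$ grows at least like
$n^{3m-2}$, while $D^3=O(n^{3m-3})$. So Lemma \ref{one}(a) applies.

Case (e): $n\to\infty$ and $a<4m-3$ is constant. Since $h_{a-1}\le\log(2a)$, we
have $\beta\ge\tau_a+1$. So there is $\eps>0$, depending only on $a$, with
$\eps<1/(2a)$ and $\beta\ge\tau_a+3\eps\beta$.

Let $Z$ be a general union of fat points of multiplicities at most $m$. Add
simple points to it, or delete some components and shrink at most one more, so
as to reach length $\beta w(n,a)$. After a change of coordinates, the result is
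a configuration of level $a$ and mass $\beta$, with $A=a$ and $c=0$. If it is
independent, then $Z$ is not special.

The points of some multiplicity have mass at least $\beta/a$. Choose $\Delta$
among them, minimal with $\mass\Delta\ge\eps\beta$. Let $\Phi$ consist of all
the other fat points, and let $J=\emptyset$. Then
$\mass\Phi\ge\beta-\eps\beta-O(1/n)\ge\tau_a+\eps\beta$. Lemma \ref{many} shows
that the triple is $m$-nonspecial for large $n$, a contradiction.

Only finitely many bi-degrees satisfy both $a<4m-3$ and $b<a^2\log(2a)$. This
gives the existence of $c(m)$.

(ii) Let $\mathcal F\subset S_1\otimes\OO_{\PP^1}$ be the sheaf of linear forms
vanishing at the support of $Z$. General simple points are never special, so
$$\mathcal F\simeq\OO(-q-1)^{r}\oplus\OO(-q)^{n+1-r}.$$
Take coordinates in which a given point of $Z$ is $([1:0:\dots:0],0)$. Near
$t=0$, the sheaf $\mathcal F$ is generated by $tx_0,x_1,\dots,x_n$, and
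$\pi_*\mathcal I_Z(a,0)$ is generated by the $t^{m-a+\alpha_0}x^\alpha$.
Therefore
$$\pi_*\mathcal I_Z(a,0)\simeq(\mathrm{Sym}^a\mathcal F)(-s(m-a)),$$
and the formula follows.

For $b\ge m-1$, the sum of the integers $B+1-\alpha_1-\dots-\alpha_r$ is
$\chi(Z)$. So $Z$ is special exactly when one of them is positive and another is
negative. For $r=0$ they are all equal. For $r\neq0$ they range from $B+1-a$ to
$B+1$.
\end{proof}

\section{Osculating Defectivity}\label{osc}

Let $a,b\ge1$ and $N=(b+1)\binom{n+a}a-1$. The osculating space of order $m-1$
to $X_{(n,1,a,b)}\subset\PP^N$ at $P$ is the linear span of $mP$, and it has
dimension $\lambda(mP)-1$. So Theorem \ref{main} gives the following
classification.

\begin{cor}\label{cor}
For every $m\ge2$ there is $c(m)$ with the following property. Let $n,a,b,s$ be
positive integers with $a+b\ge c(m)$. The osculating spaces of order $m-1$ at
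$s$ general points of $X_{(n,1,a,b)}$ span a space of dimension less than
$\min\{N,s\lambda(mP)-1\}$ if and only if
$$a\le m,\qquad n+1\nmid s,\qquad
0\le b-s(m-a)-a\Bigl\lfloor\frac s{n+1}\Bigr\rfloor\le a-2,$$
or $n=1$ and these conditions hold with $a$ and $b$ exchanged.
\end{cor}

\begin{proof}
Take $c(m)\ge2m$ as in Theorem \ref{main}(i). If $a\le m$, apply part (ii) of
the theorem. If $n=1$ and $b\le m$, apply it with the factors exchanged. In the
other cases apply part (i).
\end{proof}

For $m=2$ the displayed conditions read $(a,b)=(2,2d)$ and
$d(n+1)<s<(d+1)(n+1)$. This is the infinite family of defective secant varieties
in \cite[Theorem 3.1]{BBC}, and by that theorem one can take $c(2)=5$. The next
two remarks show that the behaviour for large $m$ is less simple.

\begin{rem}\label{cubic}
The number $c(m)$ is at least $m^3/4-O(m^2)$. Take
$$n=1,\qquad a=m+1,\qquad b=(m-1)j-1,\qquad s=2j-1,$$
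with $3\le j\le m(m+1)/4$. A general union $Z$ of $s$ points of multiplicity $m$
has $\chi(Z)=m(m+1)/2-2j\ge0$. Its support lies on a smooth rational curve of
bi-degree $(1,j-1)$. On this curve $\OO(a,b)$ has degree $ms-2$, while $Z$ cuts
a scheme of length $ms$. So $Z$ is not independent, and hence it is special.
\end{rem}

\begin{rem}\label{line}
The assertion that only finitely many triples are exceptional needs some
restriction on $(a,b)$ besides $a>m$. Suppose that $a>m$ and $a+b\le2m-2$. Take
two $m$-fold points, at $([1:0:\dots:0],0)$ and $([0:1:0:\dots:0],\infty)$.
There are $0\le i\le a$ and $0\le j\le b$ with $a-i+j<m$ and $i+b-j<m$. Both
points force the coefficient of $x_0^ix_1^{a-i}t^j$ to vanish. So their union is
special for every large $n$.
\end{rem}

\begin{rem}
For $m\ge3$ our result falls short of a complete classification in two ways. We
do not list the finitely many exceptional triples of Theorem \ref{main}(i). We
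also leave open the bi-degrees with $m<a<4m-3$ and $b<a^2\log(2a)$. In view of
Remark \ref{line}, the best possible form of Theorem \ref{main}(i) would have
the single condition $a+b\ge2m-1$ in place of its two displayed inequalities. We
do not know whether that form is true.
\end{rem}

\begin{thebibliography}{ABGO}

\bibitem[AB]{AB} H. Abo, M. C. Brambilla, \emph{On the dimensions of secant
varieties of Segre-Veronese varieties}, Ann. Mat. Pura Appl. (4) 192 (2013),
61--92.

\bibitem[ABGO]{ABGO} H. Abo, M. C. Brambilla, F. Galuppi, A. Oneto,
\emph{Non-defectivity of Segre-Veronese varieties}, arXiv:2406.20057.

\bibitem[Ab]{Ab} S. Abrescia, \emph{About the defectivity of certain
Segre-Veronese varieties}, Canad. J. Math. 60 (2008), 961--974.

\bibitem[\AA d]{Ad} B. \AA dlandsvik, \emph{Varieties with an extremal number of
degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988), 16--26.

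\bibitem[AH95]{AH95} J. Alexander, A. Hirschowitz, \emph{Polynomial
interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[AH00]{AH00} J. Alexander, A. Hirschowitz, \emph{An asymptotic vanishing
theorem for generic unions of multiple points}, Invent. Math. 140 (2000),
303--325.

\bibitem[Ba]{Ba} E. Ballico, \emph{Partially symmetric tensors and the
non-defectivity of secant varieties of products with a projective line as a
factor}, arXiv:2306.05932.

\bibitem[BBC]{BBC} E. Ballico, A. Bernardi, M. V. Catalisano, \emph{Higher
secant varieties of $\PP^n\times\PP^1$ embedded in bi-degree $(a,b)$},
arXiv:1103.1151.

\bibitem[CCO]{CCO} E. Carlini, M. V. Catalisano, A. Oneto, \emph{On the Hilbert
function of general fat points in $\PP^1\times\PP^1$}, arXiv:1711.06193.

\bibitem[CGG]{CGG} M. V. Catalisano, A. V. Geramita, A. Gimigliano, \emph{Higher
secant varieties of Segre-Veronese varieties}, in: Projective Varieties with
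Unexpected Properties, de Gruyter, Berlin, 2005, 81--107.

\bibitem[GO]{GO} F. Galuppi, A. Oneto, \emph{Secant non-defectivity via
collisions of fat points}, Adv. Math. 409 (2022).

\bibitem[Ne]{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms
of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017), 272--276.

\bibitem[TC]{TC} A. Taveira Blomenhofer, A. Casarotti, \emph{Nondefectivity of
invariant secant varieties}, arXiv:2312.12335.

\bibitem[Xu]{Xu} G. Xu, \emph{Curves in $\PP^2$ and symplectic packings}, Math.
Ann. 299 (1994), 609--613.

\end{thebibliography}

\end{document}
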